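\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}

\title{The Causal Order of Almost Commutative Geometries:\\
Dirac Dynamics and Reconstruction of Gauge and Higgs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

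\begin{document}
\maketitle

\begin{abstract}
We study the causal order of Franco and Eckstein on almost commutative geometries over any globally hyperbolic space-time, with arbitrary finite algebra, gauge field and Higgs field. We prove that the best transition probability between two wave packets which the Dirac equation can achieve, using potentials that commute with the algebra, is given by an exact variational formula over the causal cone. In particular, one wave packet precedes another if and only if Dirac dynamics can take it there with arbitrarily small error. We also prove a noncommutative Hawking--King--McCarthy--Malament theorem: the causal order determines the conformal metric, the connection on the algebra bundle and the internal spectral metric. For the standard model it determines the weak and strong gauge fields and, up to a Weyl rescaling and a phase, the metric and the Higgs field.

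\medskip
\noindent\emph{Key words:} noncommutative geometry; causal structures; Lorentzian spectral triples; Dirac equation; gauge fields

\noindent\emph{Mathematics Subject Classification:} 58B34; 53C50; 81Q93
\end{abstract}

\section{Introduction}

In noncommutative geometry~\cite{C94}, the metric, the gauge fields and the Higgs field of a model of particle physics are all parts of one Dirac operator on an almost commutative space~\cite{CCM,vS}. A Lorentzian version of this picture, based on Krein spaces~\cite{Stro}, must also account for causality.

The causal order of an ordinary space-time owes its importance to two facts. It says exactly where a signal can go, and it determines the manifold and its metric up to a conformal factor~\cite{HKM,Mal}. Franco and Eckstein~\cite{FE13} extended the order to the states of a Lorentzian spectral triple. Their definition is algebraic: $\omega\preceq\eta$ when $\omega(a)\le\eta(a)$ for every $a$ in a cone $\C$ defined by the Dirac operator. It does not refer to signals, and it is not clear how much of the geometry it retains.

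They computed the order for the algebra $M_2(\CC)$ over two-dimensional Minkowski space~\cite{FE14}, and for $\CC\oplus\CC$ over space-times of dimension two and four~\cite{FE15}. Both results concern states localised at a point and give a lower bound on proper time. Other finite algebras, higher dimensions, states spread over space-time and their physical meaning, and finally the standard model, were left as open problems in~\cite{FE14}. Eckstein, Franco and Miller~\cite{EFM} related the bound to Zitterbewegung and observed that an electromagnetic field does not affect it. They also proposed that Dirac wave packets should evolve monotonically for $\preceq$. Delocalised states are well understood for the commutative algebra, through couplings and the continuity equation~\cite{EM1,EM2,Mil,GRZ}. To our knowledge, non-abelian gauge fields have not been treated.

The purpose of this paper is to prove both classical facts for general almost commutative geometries. For the first, let $U_V$ be the evolution between two Cauchy surfaces given by the Dirac equation with a finite-dimensional environment and a potential $V$ that commutes with the algebra. We show that for any two normalised wave packets
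\[
\sup_V\,|\langle\phi,U_V\psi\rangle|^2=\inf_{a\in\C,\ a>0}\ \langle\psi,a^{-1}\psi\rangle\,\langle\phi,a\phi\rangle .
\]
The right-hand side equals one precisely when the two states are causally related. So the algebraic order is the relation of reachability for the Dirac equation. An example shows that world lines cannot replace waves here, even between pure states. For the second fact, we show that a bijection of localised states which respects mixtures and causality comes from a conformal diffeomorphism and a parallel isomorphism of the algebra bundles, and that it preserves the internal metric defined by the Higgs field.

Several ideas come from elsewhere. The formula above is a causal version of the Uhlmann--Alberti formula for the transition probability~\cite{Uhl,Alb}, which is an ingredient of its proof. Realising a feasible path of density matrices by operations on a purifying system is a standard device in quantum query complexity~\cite{BSS}. Matrix-valued fluxes occur in matricial optimal transport~\cite{CGNT}. Our smoothing of currents adapts de~Rham's regularisation~\cite{dR} to a positivity constraint.

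The paper is organised as follows. Section~\ref{S2} sets up the geometry and describes the order on all states by conserved positive currents. Section~\ref{S3} proves the formula for the transition probability. Section~\ref{S4} contains the reconstruction theorem and its application to the standard model. We conclude with some open questions. The smoothing of currents is carried out in the Appendix.

\section{Almost commutative geometries with gauge and Higgs fields\\ and causal structures}\label{S2}

\begin{definition}
An \emph{almost commutative space-time} $X$ consists of:
\begin{itemize}\itemsep=0pt
\item A connected globally hyperbolic spin manifold $(M,g)$ of even dimension $n$ and signature $(-,+,\dots,+)$, with spinor bundle $S$ and chirality $\gamma$.
\item A Hermitian vector bundle $E\to M$ with a unitary connection $\nabla$.
\item A smooth sub-bundle $\A\subset\End E$ of unital $*$-algebras, preserved by $\nabla$.
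\item A smooth Hermitian section $\Phi$ of $\End E$.
\end{itemize}
Its Dirac operator acts on sections of $W=S\otimes E$ by $D=-i\gamma^\mu\nabla_\mu+\gamma\otimes\Phi$.
\end{definition}

The product with a finite spectral triple $(\mathcal A_F,\Hi_F,D_F)$, as in~\cite{FE14}, is the case of trivial bundles with $\nabla=d$ and $\Phi=D_F$. Its inner fluctuations~\cite{vS} and topologically non-trivial versions~\cite{BD} are included. Only the differential expression of $D$ will be used.

Take an orthonormal frame $(e_\mu)$ with $e_0$ future directed, and the fundamental symmetry $\J=i\gamma^0$. Put $\alpha^\mu=-\gamma^0\gamma^\mu$ and $\beta=-\gamma^0\gamma$. Then $\alpha^0=1$, while $\alpha^1,\dots,\alpha^{n-1},\beta$ are anticommuting Hermitian involutions. For a section $a$ of $\A$ we have
\begin{equation}\label{delta}
\delta(a):=-\J[D,a]=\sum_\mu\alpha^\mu\otimes\nabla_{e_\mu}a+\beta\otimes i[\Phi,a].
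\end{equation}
The map $\delta$ is a derivation. On a function it gives $\delta(f)=\alpha(df)$, where $\alpha(\xi)=\sum_\mu\xi(e_\mu)\alpha^\mu$. The pointwise inequality $\delta(a)\ge0$ is a sign condition for the Krein product, so it does not depend on the frame. It is also invariant under the Weyl rescalings $(g,\Phi)\mapsto(\Omega^2g,\Omega^{-1}\Phi)$.

Let $\tau$ be the normalised partial trace over $S$. Then $\tau(\alpha^\mu\delta(a))=\nabla_{e_\mu}a$ and $\tau(\beta\delta(a))=i[\Phi,a]$. For a future causal vector $v$ write $|v|=\sqrt{-g(v,v)}$. The matrices $\sum_\mu v^\mu\alpha^\mu\pm|v|\beta$ are positive semi-definite, so
\begin{equation}\label{curves}
\delta(a)\ge0\quad\Longrightarrow\quad\nabla_va\pm|v|\,i[\Phi,a]\ge0,\quad\text{and hence}\quad\nabla_va\ge0 .
\end{equation}

We use the Weyl invariance to fix a normal form. Given a complete Riemannian metric $h_0$, there is a smooth Cauchy temporal function $t$ with $dt(v)\ge|v|_{h_0}$ for all future causal $v$ (see~\cite{BS} and~\cite[Theorem~3.1]{Min}). After a Weyl rescaling,
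\begin{equation}\label{normal}
M=\R\times\Sigma,\qquad g=-dt^2+g_t,\qquad h:=dt^2+g_t\ \text{ is complete}.
\end{equation}
Indeed, applying the inequality to the null vectors $\partial_t\pm w$ gives $h_0\le2h$. Any splitting of the form~\eqref{normal} may be used below. We take $e_0=\partial_t$ and write $\Sigma_t=\{t\}\times\Sigma$. Distances and balls $B(y,s)$ refer to $h$. Note that $\alpha(dt)=1$ and $\|\alpha(\xi)\|\le\sqrt2\,|\xi|_h$.

Lipschitz functions can be smoothed with an arbitrarily small loss in the Lipschitz constant~\cite{GW}. By completeness, this gives compactly supported cut-offs $0\le\chi_j\uparrow1$ with $|d\chi_j|_h\le1/j$. It also gives, for $y\in M$ and $s>0$, a smooth function $r$ with
\begin{equation}\label{r}
\big|r-\tfrac14d(y,\cdot)\big|<s,\qquad\|\alpha(dr)\|\le\tfrac12 .
\end{equation}

By a \emph{state} we mean any state of $C_0(M,\A)$. It is a positive matrix-valued measure $\omega$, so it acts on bounded Borel sections, and its scalar part $|\omega|$ is a probability measure on $M$. As in~\cite{FE14}, states at infinity are left aside. Weak convergence of measures refers to bounded continuous sections.

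\begin{definition}[cf.~\cite{FE13}]
The \emph{causal cone} $\C$ consists of the bounded smooth Hermitian sections $a$ of $\A$ for which $\delta(a)$ is bounded and positive semi-definite. We write $\omega\preceq\eta$ if $\omega(a)\le\eta(a)$ for all $a\in\C$.
\end{definition}

The sections $\theta(t)+b$, with $\theta'\in C_c^\infty(\R)$ and $b\in C^\infty_c(M,\A)$, form a unitisation of $C_c^\infty(M,\A)$. Let $\C_0$ be the set of its elements that lie in $\C$. It spans this unitisation, since adding a suitable increasing function of $t$ makes any Hermitian element causal.

\begin{theorem}\label{currents}
For two states $\omega$ and $\eta$, the following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\omega\preceq\eta$.
\item[(b)] $\omega(a)\le\eta(a)$ for all $a\in\C_0$.
\item[(c)] There is a positive $\End W$-valued Radon measure $R$ on $M$ such that
\begin{equation}\label{cont}
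\eta(a)-\omega(a)=\int\tr\big(\delta(a)\,dR\big)
\end{equation}
for every bounded smooth Hermitian section $a$ with $\delta(a)\ge0$, and for every $a\in C_c^\infty(M,\A)$.
\end{enumerate}
\end{theorem}

We call such an $R$ a \emph{causal current} from $\omega$ to $\eta$ and put $|R|=\tr R$. By the theorem, the order is also the one defined by all bounded sections with $\delta(a)\ge0$. It therefore depends neither on the unitisation nor on the normal form.

\begin{proof}
Only (b)$\Rightarrow$(c) needs a proof. Let $\mathcal V$ be the space of bounded continuous Hermitian sections of $\End W$ that vanish for large $|t|$. Let $\mathcal V_0\subset\mathcal V$ consist of the $\delta(a)$ with $a=\theta(t)+b$ Hermitian. By (b), the functional $\delta(a)\mapsto\eta(a)-\omega(a)$ is well defined and positive on $\mathcal V_0$. Every element of $\mathcal V$ is dominated by some $\theta'(t)\in\mathcal V_0$, so the functional has a positive extension to $\mathcal V$ by the extension theorem of M.~Riesz. On compactly supported sections the extension is a positive Radon measure $R$. Thus~\eqref{cont} holds for $a\in C_c^\infty(M,\A)$, and for non-decreasing $\theta$
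\begin{equation}\label{mass}
\int\theta'(t)\,d|R|\le\eta(\theta(t))-\omega(\theta(t)).
\end{equation}
In particular $|R|$ is finite on every bounded time interval.

Let $\theta$ increase from $0$ to $1$ and put $\theta_k=\theta(t+k)-\theta(t-k)$. Then $\theta_k\uparrow1$, and $\int|\theta_k'|\,d|R|\to0$ by~\eqref{mass}. Let $a$ be bounded with $\delta(a)\ge0$. Applying~\eqref{cont} to $\chi_j\theta_ka$ gives
\[
\Big|(\eta-\omega)(\chi_j\theta_ka)-\int\chi_j\theta_k\tr\big(\delta(a)\,dR\big)\Big|
\le\|a\|\Big(\frac{\sqrt2}{j}\int\theta_k\,d|R|+\int|\theta'_k|\,d|R|\Big).
\]
We let $j\to\infty$, then $k\to\infty$, and conclude by monotone convergence.
\end{proof}

Causal currents propagate at finite speed.

\begin{lemma}\label{speed}
Let $T>0$ and let $R$ be a causal current from a state $\omega$ supported in $\Sigma_0$ to a state $\eta$ supported in $\Sigma_T$.
\begin{enumerate}\itemsep=0pt
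\item[(a)] The image of $|R|$ under $t$ is the Lebesgue measure on $[0,T]$.
\item[(b)] For $y\in\Sigma_0$ and $s>0$ we have $|R|(B(y,s))\le20s\,|\omega|(B(y,20s))$. The same holds with $y\in\Sigma_T$ and $\eta$.
\item[(c)] $R$ and $\eta$ are supported within distance $41T$ of the support of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $a=\theta(t)$ in~\eqref{cont}. For (b), take $r$ as in~\eqref{r}. Choose a smooth non-increasing $\theta$ with $0\le\theta\le6s$, $\theta'=-1$ on $[-s,3s]$ and $\theta=0$ on $[4s,\infty)$. The function $a=-\theta(t+r)$ satisfies $\delta(a)\ge-\frac12\theta'(t+r)\ge0$, and $\delta(a)\ge\frac12$ on $B(y,s)$ for $t\ge0$. Hence
\[
\tfrac12|R|(B(y,s))\le-\omega(a)\le6s\,|\omega|(B(y,20s)).
\]
For $y\in\Sigma_T$ use $a=\theta(T-t+r)$. Finally, each point with $0\le t\le T$ is within distance $T$ of some $y\in\Sigma_0$. So (b) with $s=2T$ gives (c) for $R$, and then~\eqref{cont} gives it for $\eta$.
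\end{proof}

\section{Causal relations and the Dirac equation}\label{S3}

In this section we fix $T>0$ and work on the slab $M_T=[0,T]\times\Sigma$. The Dirac equation is covariant under Weyl rescalings, so we keep the normal form~\eqref{normal}. The operator $L=-\J D$ is formally skew-adjoint for the positive inner product, its symbol is $\alpha$, and $[L,a]=\delta(a)$.

Fix an integer $N$ such that $W$ embeds in the trivial bundle of rank $N$. The space $\CC^N$ plays the role of an environment. We let $L$ and $\A$ act on $W\otimes\CC^N$ through the first factor and put $\Hi_t=L^2(\Sigma_t,W\otimes\CC^N)$. A vector $\psi\in\Hi_t$ defines the positive functional $\omega_\psi(a)=\langle\psi,a\psi\rangle$, supported in $\Sigma_t$.

\begin{definition}
An \emph{admissible potential} is a smooth compactly supported Hermitian section $V$ of $\End(W\otimes\CC^N)$ over $M_T$ which commutes pointwise with $\A$. We denote by $U_V\colon\Hi_0\to\Hi_T$ the evolution of the Dirac equation
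\begin{equation}\label{dirac}
(L+iV)\psi=0,\qquad\text{that is,}\qquad(D-i\J V)\psi=0 .
\end{equation}
\end{definition}

These potentials leave all commutators $[D,a]$, and hence the causal cone, unchanged. Equation~\eqref{dirac} is a symmetric hyperbolic system, so its Cauchy problem is well posed with finite speed of propagation~\cite{Bar}. The operator $U_V$ is unitary, and every smooth compactly supported $\psi$ on $M_T$ satisfies the energy estimate
\begin{equation}\label{energy}
\|\psi(T)-U_V\psi(0)\|\le\int_0^T\big\|\big((L+iV)\psi\big)(t)\big\|\,dt .
\end{equation}
Let $\C^+$ be the set of $a\in\C$ that are bounded below by a positive constant. Our first main result is the following.

\begin{theorem}\label{main}
For every almost commutative space-time and all unit vectors $\psi\in\Hi_0$, $\phi\in\Hi_T$,
\begin{equation}\label{formula}
\sup_V\,|\langle\phi,U_V\psi\rangle|^2=\inf_{a\in\C^+}\omega_\psi(a^{-1})\,\omega_\phi(a),
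\end{equation}
where $V$ runs over the admissible potentials.
\end{theorem}

\begin{corollary}\label{reach}
\begin{enumerate}\itemsep=0pt
\item[(a)] For unit vectors $\psi\in\Hi_0$ and $\phi\in\Hi_T$, we have $\omega_\psi\preceq\omega_\phi$ if and only if $\inf_V\|U_V\psi-\phi\|=0$.
\item[(b)] Let $\omega$ and $\eta$ be compactly supported states on $\Sigma_0$ and $\Sigma_T$, for instance pure states. Then $\omega\preceq\eta$ if and only if there are unit vectors $\psi_k\in\Hi_0$ and admissible potentials $V_k$ such that $\omega_{\psi_k}\to\omega$ and $\omega_{U_{V_k}\psi_k}\to\eta$ weakly.
\end{enumerate}
\end{corollary}

The proofs occupy the next two subsections. We first dispose of the easy inequality, whose first assertion is the monotonicity anticipated in~\cite{EFM}.

\begin{proposition}\label{easy}
We have $\omega_\psi\preceq\omega_{U_V\psi}$ for every unit vector $\psi$ and every admissible $V$. Moreover, the left-hand side of~\eqref{formula} is at most the right-hand side.
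\end{proposition}

\begin{proof}
For a smooth compactly supported solution of~\eqref{dirac} and $a\in\C$, Green's formula and $[V,a]=0$ give
\[
\omega_{\psi(T)}(a)-\omega_{\psi(0)}(a)=\int_{M_T}\langle\psi,\delta(a)\psi\rangle\ge0 .
\]
The first assertion follows by density. If $a\in\C^+$, then $\delta(-a^{-1})=a^{-1}\delta(a)a^{-1}\ge0$, so $-a^{-1}\in\C$. By the Cauchy--Schwarz inequality,
\[
|\langle\phi,U_V\psi\rangle|^2\le\omega_{U_V\psi}(a^{-1})\,\omega_\phi(a)\le\omega_\psi(a^{-1})\,\omega_\phi(a).\qedhere
\]
\end{proof}

\subsection{From currents to wave functions}

Let $R$ be a smooth Hermitian section of $\End W$ over $M_T$. Its \emph{boundary values} are the functionals $R_t(a)=\int_{\Sigma_t}\tr(aR)$ for $t=0,T$. Its \emph{divergence} $\Div R$ is the Hermitian section of $\A$ obtained by integration by parts:
\begin{equation}\label{stokes}
R_T(a)-R_0(a)=\int_{M_T}\tr\big(\delta(a)R\big)+\int_{M_T}\tr(a\Div R),\qquad a\in C_c^\infty(M,\A).
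\end{equation}
All traces are taken on $W$. We identify absolutely continuous functionals with their densities.

The first step replaces a causal current by smooth, almost conserved ones. Its proof is given in the Appendix.

\begin{proposition}\label{smooth}
Let $\omega\preceq\eta$ be compactly supported states on $\Sigma_0$ and $\Sigma_T$. For small $\eps>0$ there are smooth sections $R^\eps\ge0$ of $\End W$ over $M_T$, supported in a fixed compact set, such that:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\|\Div R^\eps\|_{L^1}\to0$ as $\eps\to0$.
\item[(b)] $R^\eps_0\to\omega$ and $R^\eps_T\to\eta$ weakly.
\item[(c)] $\tr R^\eps\le C\,M_\eps|\omega|$ on $\Sigma_0$ and $\tr R^\eps\le C\,M_\eps|\eta|$ on $\Sigma_T$. Here $M_\eps\mu(y)=\eps^{1-n}\mu(B(y,C\eps))$ and $C$ does not depend on $\eps$.
\end{enumerate}
\end{proposition}

The second step turns such a section into a solution of the Dirac equation.

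\begin{proposition}\label{realise}
Let $R\ge0$ be smooth and compactly supported on $M_T$, with $\|\Div R\|_{L^1}<\eps$. Then there are $\Psi_0\in\Hi_0$ and an admissible potential $V$ such that
\[
\|\omega_{\Psi_0}-R_0\|+\|\omega_{U_V\Psi_0}-R_T\|\le5\eps\operatorname{rank}W .
\]
\end{proposition}

\begin{proof}
We first make $R$ exactly conserved and positive definite. Let $\varrho$ be the ratio of the volume densities of $g_t$ and $g_0$. For a Hermitian section $u$ of $\A$, formula~\eqref{delta} gives $\Div(1\otimes u)=\varrho^{-1}\nabla_t(\varrho u)$. Choose a smooth function $k$ on $\Sigma_0$ with
\[
k>\int_0^T\|\Div R\|\,\varrho\,dt,\qquad\int_{\Sigma_0}k<\eps .
\]
Solve $\nabla_t(\varrho u)=-\varrho\Div R$ with $u=k$ at $t=0$. Then $0<\varrho u\le2k$. So $R'=R+1\otimes u$ is positive definite and $\Div R'=0$. Each of its boundary values differs from that of $R$ by less than $2\eps\operatorname{rank}W$ in norm.

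Let $\iota\colon W\to M\times\CC^N$ be an isometric embedding. Regard $\Psi=(R')^{1/2}\iota^*$ as a smooth section of $W\otimes\CC^N$. Then $\langle\Psi,q\Psi\rangle=\tr(qR')$ pointwise for $q\in\End W$. Put $G=L\Psi$. Since $L$ is formally skew-adjoint, $\Div R'=0$ means that at each point
\begin{equation}\label{skew}
\langle\Psi,aG\rangle+\langle G,a\Psi\rangle=0\qquad\text{for all }a\in\A .
\end{equation}
As $R'>0$, the map $a\mapsto a\Psi$ is injective. Hence $\A\Psi$ is a smooth sub-bundle, and the orthogonal projection $P$ onto it commutes with $\A$. Define a smooth endomorphism $Y$ by $Y(a\Psi)=aG$ and $Y(1-P)=0$. It commutes with $\A$. Applying~\eqref{skew} to $b^*a$ shows that $PYP$ is anti-Hermitian. Therefore
\[
Z=PYP+(1-P)YP-PY^*(1-P)
\]
is anti-Hermitian, commutes with $\A$ and satisfies $Z\Psi=G$. With $V'=iZ$ we obtain $(L+iV')\Psi=0$.

It remains to obtain compact supports. Multiply $V'$ by a cut-off equal to one on the support of $\chi_j$, and call the result $V$. Then $(L+iV)(\chi_j\Psi)=\alpha(d\chi_j)\Psi$. The norms $\|\Psi(t)\|$ are bounded, so~\eqref{energy} shows that $\Psi_0=\chi_j\Psi(0)$ works for large $j$.
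\end{proof}

The third step allows us to change the vectors that represent the initial and final states. Let $\mathcal U_t$ be the group of unitaries on $\Hi_t$ given by measurable sections commuting pointwise with $\A$.

\begin{lemma}\label{pulse}
If $V$ is admissible, $u_0\in\mathcal U_0$ and $u_T\in\mathcal U_T$, then $u_TU_Vu_0$ lies in the strong closure of the set of evolutions with admissible potentials.
\end{lemma}

\begin{proof}
Write $u_0=e^{iZ_0}$ and $u_T=e^{iZ_T}$, with $Z_0$ and $Z_T$ bounded, measurable, Hermitian and commuting with $\A$. They are bounded almost everywhere limits of smooth compactly supported sections of the same kind. So we may assume that they are restrictions of admissible potentials. Let $\theta$ be smooth with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$. For $0<s<T/2$ put
\[
w_s=\exp\Big(-i\theta\big(\tfrac ts\big)Z_0+i\theta\big(\tfrac{T-t}s\big)Z_T\Big),\qquad
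V_s=V+\tfrac1s\theta'\big(\tfrac ts\big)Z_0+\tfrac1s\theta'\big(\tfrac{T-t}s\big)Z_T .
\]
Let $\psi$ be a smooth compactly supported solution of~\eqref{dirac}. Because $\alpha(dt)=1$, the terms of order $1/s$ in $(L+iV_s)(w_s\psi)$ cancel. This section is therefore uniformly bounded, and it vanishes for $s\le t\le T-s$. By~\eqref{energy}, $U_{V_s}u_0^{-1}\psi(0)\to u_TU_V\psi(0)$ as $s\to0$. Such initial data are dense.
\end{proof}

\subsection{The optimal transition probability}

For absolutely continuous positive functionals $\mu,\nu$ on $\Sigma_t$, define the fidelity
\[
F(\mu,\nu)=\inf_b\tfrac12\big(\mu(b)+\nu(b^{-1})\big),
\]
where $b$ runs over the positive invertible elements of $L^\infty(\Sigma_t,\A)$. The theorems of Uhlmann and Alberti~\cite{Uhl,Alb} and the inequality of Bures~\cite{Bur}, applied in each fibre, give
\begin{equation}\label{uhl}
F(\omega_\psi,\omega_\phi)=\sup_{u\in\mathcal U_t}\Re\langle\phi,u\psi\rangle,\qquad
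\inf_{u\in\mathcal U_t}\|u\psi-\phi\|^2\le\|\omega_\psi-\omega_\phi\| .
\end{equation}
By definition $F$ is increasing in $\mu$. It is norm continuous in $\mu$ by~\eqref{uhl}, since every $\mu$ comes from a vector.

Optimising over the positive multiples of $a$ shows that the right-hand side of~\eqref{formula} is $\Pi^2$, where
\[
\Pi=\Pi(\psi,\phi)=\inf_{a\in\C^+}\tfrac12\big(\omega_\psi(a^{-1})+\omega_\phi(a)\big).
\]

\begin{proposition}\label{target}
Let $\psi\in\Hi_0$ and $\phi\in\Hi_T$ be unit vectors, with $\psi$ compactly supported. There is a compactly supported state $\eta$ on $\Sigma_T$ with $\omega_\psi\preceq\eta$ whose absolutely continuous part satisfies $F(\eta_\ac,\omega_\phi)\ge\Pi$.
\end{proposition}

\begin{proof}
For a bounded continuous Hermitian section $b$ of $\A$ over $\Sigma_T$ put
\[
p(b)=\inf\big\{\omega_\psi(c):\ -c\in\C,\ \ c\ge b\text{ on }\Sigma_T\big\}.
\]
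Such a section $c$ satisfies $\nabla_tc\le0$ by~\eqref{curves}. So a constant lower bound for $c$ on $\Sigma_T$ remains valid for $t\le T$. It follows that $|p(b)|\le\|b\|$, and $p$ is sublinear.

Suppose that $b\ge m>0$, and let $c$ be as in the definition of $p(b)$. Since $\nabla_tc$ is bounded, there is $s>0$ with $c\ge m/2$ for $t\le T+s$. Let $\theta$ increase from $0$ to $1$ within $(T,T+s)$ and put
\[
a=(1-\theta(t))\,c^{-1}+\tfrac2m\,\theta(t).
\]
Then $\delta(a)=-(1-\theta)c^{-1}\delta(c)c^{-1}+\theta'(\frac2m-c^{-1})\ge0$. Hence $a\in\C^+$, with $a=c^{-1}$ on $M_T$, and
\[
2\Pi\le\omega_\psi(c)+\omega_\phi(c^{-1})\le\omega_\psi(c)+\omega_\phi(b^{-1}).
\]
Thus $p$ dominates the concave function $b\mapsto2\Pi-\omega_\phi(b^{-1})$ on the convex set of positive invertible $b$. By the sandwich form of the Hahn--Banach theorem, there is a linear functional $\eta\le p$ such that
\begin{equation}\label{sand}
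\eta(b)+\omega_\phi(b^{-1})\ge2\Pi\qquad\text{for all continuous positive invertible }b .
\end{equation}

The inequality $\eta\le p$ shows that $\eta$ is positive and that $\eta(a)\ge\omega_\psi(a)$ for $a\in\C$. In particular $\eta(1)=1$. Take $r$ as in~\eqref{r} and a non-increasing function $\theta$ with values in $[0,1]$, equal to $1$ on a long enough half-line and to $0$ near $+\infty$. Then $f=\theta(r-t)$ lies in $\C$, equals one on the support of $\psi$ and has compact support in $\Sigma_T$. Hence $\eta(1-f)=0$. So $\eta$ is a compactly supported state, and $\omega_\psi\preceq\eta$.

By Lusin's theorem and dominated convergence, \eqref{sand} extends to bounded Borel sections $b$ that are bounded below by a positive constant. We may give $b$ an arbitrarily small value on a Lebesgue null set carrying the singular part of $\eta$. So~\eqref{sand} holds with $\eta_\ac$ in place of $\eta$.
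\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{easy}, it suffices to show that $\sup_V|\langle\phi,U_V\psi\rangle|\ge\Pi$.

First let $\psi$ have compact support. Take $\eta$ from Proposition~\ref{target} and apply Proposition~\ref{smooth} to $\omega_\psi\preceq\eta$. On a compact set, the averaging operators $M_\eps$ are uniformly bounded on $L^1$ and on $L^\infty$. So the family $M_\eps\mu$ is uniformly integrable when $\mu$ is absolutely continuous. For any positive $\mu$ with compact support, the weak limit points of $M_\eps\mu$ are bounded by a multiple of $\mu$.

It follows that $R_0^\eps\to\omega_\psi$ weakly in $L^1$. At the other end, let $|\eta|=\mu_\ac+\mu_{\rm s}$ be the Lebesgue decomposition. Split $R^\eps_T=\nu^\eps+\nu^\eps_{\rm s}$ pointwise in the proportions $M_\eps\mu_\ac:M_\eps\mu_{\rm s}$. Along a subsequence, $\nu^\eps$ converges weakly in $L^1$, and $\nu_{\rm s}^\eps$ converges weakly to a measure dominated by a multiple of $\mu_{\rm s}$. The two limits add up to $\eta$, so the first one is $\eta_\ac$.

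By Mazur's lemma, there are convex combinations $R^{(k)}$ of the $R^\eps$, and corresponding combinations $\nu^{(k)}$ of the $\nu^\eps$, such that
\[
\|\Div R^{(k)}\|_{L^1}\to0,\qquad\|R^{(k)}_0-\omega_\psi\|\to0,\qquad R^{(k)}_T\ge\nu^{(k)},\qquad\|\nu^{(k)}-\eta_\ac\|\to0 .
\]
Proposition~\ref{realise} gives vectors $\Psi_k$ and admissible potentials $V_k$. By monotonicity and continuity of $F$,
\[
\|\omega_{\Psi_k}-\omega_\psi\|\to0,\qquad\liminf_kF\big(\omega_{U_{V_k}\Psi_k},\omega_\phi\big)\ge F(\eta_\ac,\omega_\phi)\ge\Pi .
\]
By~\eqref{uhl} there are $u_k\in\mathcal U_0$ with $\|u_k\psi-\Psi_k\|\to0$, and $u_k'\in\mathcal U_T$ with
\[
\liminf_k\Re\langle\phi,u_k'U_{V_k}u_k\psi\rangle\ge\Pi .
\]
Lemma~\ref{pulse} completes the proof in this case.

For a general $\psi$, let $\psi_1\ne0$ be its restriction to a compact set, with $\|\psi-\psi_1\|\le\eps$. Replacing $a$ by $a+\eps$ in the definition of $\Pi$ gives $\Pi(\psi,\phi)\le\Pi(\psi_1,\phi)+\eps$. Both sides of~\eqref{formula} are homogeneous of degree two in $\psi$, so the formula holds for $\psi_1$. Hence $\sup_V|\langle\phi,U_V\psi\rangle|\ge\Pi(\psi,\phi)-2\eps$, and $\eps$ is arbitrary.
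\end{proof}

\begin{proof}[Proof of Corollary~\ref{reach}]
The ``if'' parts follow from Proposition~\ref{easy} by passing to the limit. If $\omega_\psi\preceq\omega_\phi$, then
\[
\omega_\psi(a^{-1})\,\omega_\phi(a)\ge\omega_\psi(a^{-1})\,\omega_\psi(a)\ge1\qquad\text{for all }a\in\C^+ .
\]
So the supremum in~\eqref{formula} is one. A constant phase can be absorbed by Lemma~\ref{pulse}, which proves~(a). The ``only if'' part of (b) follows from Propositions~\ref{smooth} and~\ref{realise}, after normalising the vectors.
\end{proof}

\subsection{Causal relations without world lines}\label{AB}

For $p\in M$ and a state $\rho$ of $\A_p$, let $\omega_{p,\rho}(a)=\rho(a(p))$. We call these the \emph{localised} states. By~\eqref{curves}, parallel transport of $\rho$ along a future causal curve is monotone for $\preceq$.

In the models of~\cite{FE14,FE15}, causally related pure states are joined by a path of localised states. This fails in the presence of a gauge field. Let $M=\R\times(\R/\mathbb Z)$ be the flat cylinder, with $E=M\times\CC^2$, $\A=\End E$ and $\Phi=0$. Let $\nabla$ be a flat diagonal connection with holonomy $u=\diag(1,-1)$. Put $p=(0,0)$, $o=(\frac12,\frac12)$ and $q=(1,0)$.

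If a unit vector $\xi$ lies on the equator $|\xi_1|=|\xi_2|$, then $\xi\perp u\xi$. Transport half of the state $\xi$ along each of the two light rays from $p$ to $o$. The result is the tracial state $\rho_0$ at $o$. In the same way, $\rho_0$ can be split into two halves that arrive at $q$ in any prescribed equatorial state $\xi'$. Thus
\[
\omega_{p,\xi}\preceq\omega_{o,\rho_0}\preceq\omega_{q,\xi'}\qquad\text{for all equatorial }\xi,\xi' .
\]
On the other hand, any continuous monotone path of localised states is a parallel transport. Indeed, by Lemma~\ref{speed} a current between nearby localised states stays in a small ball, and we can apply~\eqref{cont} to sections that are parallel on this ball. So such a path from $\omega_{p,\xi}$ reaches only the states $\xi$ and $u\xi$ at $q$. All the other relations require delocalised intermediate states. A similar discrepancy between the spectral and horizontal distances was found by Martinetti in Riemannian signature~\cite{Mar}.

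\section{Reconstruction of the geometry from the causal structure}\label{S4}

Unitary transformations and Weyl rescalings preserve the causal structure~\cite{FE14}. We now prove a converse, which uses only the set $\N(X)$ of localised states.

\begin{definition}
A \emph{causal isomorphism} from $X$ to $X'$ is a bijection $\mathcal I\colon\N(X)\to\N(X')$ such that:
\begin{itemize}\itemsep=0pt
\item $\omega\preceq\eta$ if and only if $\mathcal I\omega\preceq\mathcal I\eta$;
\item $\mathcal I$ maps the states localised at any one point affinely onto the states localised at one point.
\end{itemize}
\end{definition}

The second condition says that $\mathcal I$ and its inverse respect mixtures whenever these are localised. No continuity or measurability is assumed. By Kadison's theorem on affine bijections of state spaces~\cite{Kad},
\[
\mathcal I\omega_{p,\rho}=\omega_{f(p),\,\rho\circ\Theta_p^{-1}} ,
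\]
where $f\colon M\to M'$ is a bijection and $\Theta_p\colon\A_p\to\A'_{f(p)}$ is a Jordan $*$-isomorphism. On each simple summand, $\Theta_p$ is an isomorphism or an anti-isomorphism.

\begin{theorem}\label{rigid}
Let $X$ and $X'$ be almost commutative space-times of dimension greater than two, and let $(f,\Theta)$ be a causal isomorphism between them. Then:
\begin{enumerate}\itemsep=0pt
\item[(a)] $f$ is a smooth diffeomorphism preserving the time orientation, and $f^*g'=\Omega^2g$ for some $\Omega>0$.
\item[(b)] $\Theta$ is smooth and intertwines the connections on $\A$ and $\A'$.
\item[(c)] $\|[\Phi,a]\|=\Omega\,\|[\Phi',\Theta a]\|$ for every $p\in M$ and every Hermitian $a\in\A_p$.
\end{enumerate}
If $\A=\End E$ and $\A'=\End E'$, then (c) says that at each point $\Omega\Phi'=\pm\Theta(\Phi)$ up to a scalar. In this case, conversely, every pair $(f,\Theta)$ satisfying (a)--(c) induces an isomorphism of the causal orders on all states.
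\end{theorem}

The seminorm in (c) is the one that defines Connes' distance in the internal space. Let $m(p)$ be its maximum over Hermitian $a\in\A_p$ with $\|a\|\le1$. Then $f^*(m'^2g')=m^2g$. So wherever $\Phi$ does not commute with $\A$, the causal order determines an actual metric and not only a conformal class.

The proof rests on an exact formula for the infinitesimal causal structure. We write $\lambda_{\max}$ for the largest eigenvalue.

\begin{proposition}\label{infinitesimal}
Let $c$ be a smooth future timelike curve with $c(0)=p$ and $\dot c(0)=v$. Let $a$ be a Hermitian section of $\A$ which is differentiable at $p$. Then
\begin{equation}\label{tangent}
\lim_{s\downarrow0}\frac1s\sup\big\{\omega_{c(s),\sigma}(a)-\omega_{p,\rho}(a):\ \omega_{p,\rho}\preceq\omega_{c(s),\sigma}\big\}
=\max_\pm\lambda_{\max}\big(\nabla_va\pm|v|\,i[\Phi,a]\big).
\end{equation}
\end{proposition}

\begin{proof}
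Both sides depend only on the first-order jet of $a$ at $p$, so we may take $a$ smooth. We may also assume that $|v|=1$. Let $\lambda$ denote the right-hand side.

Choose the sign which gives $\lambda$ and a corresponding unit eigenvector $e(0)\in E_p$. Solve $\nabla_{\dot c}e=\mp i|\dot c|\,\Phi e$ along $c$. For every smooth section $b$ of $\A$,
\[
\frac{d}{ds}\langle e,be\rangle=\big\langle e,\big(\nabla_{\dot c}b\pm|\dot c|\,i[\Phi,b]\big)e\big\rangle .
\]
By~\eqref{curves}, the vector states of $e(s)$ form a monotone path. Taking $b=a$ shows that the lower limit in~\eqref{tangent} is at least $\lambda$.

For the upper limit, choose a Hermitian $b\in C_c^\infty(M,\A)$ with
\[
b(p)=-a(p),\qquad\nabla_wb=-g(v,w)\,(\lambda-\nabla_va)\quad\text{for }w\in T_pM .
\]
In a frame with $e_0=v$ we have $\delta(b)(p)=1\otimes(\lambda-\nabla_va)-\beta\otimes i[\Phi,a]$. This is positive semi-definite by the choice of $\lambda$, and so it is in every frame. Suppose that $\omega_{p,\rho}\preceq\omega_{c(s),\sigma}$. By Lemma~\ref{speed}, a causal current between these states has mass $O(s)$ and is supported within distance $O(s)$ of $p$. Hence~\eqref{cont} gives
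\[
\omega_{c(s),\sigma}(b)-\omega_{p,\rho}(b)\ge-Cs^2,
\]
with $C$ independent of $\rho$ and $\sigma$. Moreover $(a+b)(p)=0$ and $(a+b)(c(s))=s\lambda+O(s^2)$. Subtracting, we get $\omega_{c(s),\sigma}(a)-\omega_{p,\rho}(a)\le s\lambda+O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(a) A point $p$ causally precedes $q$ if and only if $\omega_{p,\rho}\preceq\omega_{q,\sigma}$ for some $\rho$ and $\sigma$. One direction is given by parallel transport. The other holds because smooth bounded causal functions determine the order of $M$~\cite{FE13,Min}. So $f$ preserves the causal relation in both directions. Such a bijection between globally hyperbolic space-times of dimension at least three is a smooth conformal diffeomorphism~\cite{HKM,Mal,Lev}.

We now identify $M'$ with $M$ through $f$. After Weyl rescalings we may assume that $g'=g$ is in normal form, so that $\Omega=1$.

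(b) Let $a'\in C_c^\infty(M,\A')$ be Hermitian and put $a=\Theta^{-1}a'$. This section is bounded, and we claim that it is locally Lipschitz. Let $P$ be the parallel transport along a future causal curve from $p$ to $q$. For each $\rho$, the state $\omega_{p,\rho}$ precedes its parallel transport, so the same is true of their images under $\mathcal I$. Evaluate these images on $a'$. Formula~\eqref{cont} and Lemma~\ref{speed}(a) in $X'$ give, after taking the supremum over $\rho$,
\[
\|P^{-1}a(q)-a(p)\|\le\|\delta'(a')\|_\infty\,\big(t(q)-t(p)\big).
\]
In a local trivialisation, $P$ differs from the identity by $O(t(q)-t(p))$. Locally, two points at distance $d$ have a common future point reached in time $O(d)$. This proves the claim.

Thus $\Theta^{-1}$ is locally Lipschitz, and so it is differentiable almost everywhere. Let $p$ be a point of differentiability, and take $a'$ with an arbitrary Hermitian value at $p$ and $\nabla'a'(p)=0$. The left-hand side of~\eqref{tangent} is the same for $a$ in $X$ and for $a'$ in $X'$. Hence, for all future timelike $v\in T_pM$,
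\begin{equation}\label{compare}
\max_\pm\lambda_{\max}\big(\nabla_va\pm|v|\,i[\Phi,a]\big)=|v|\,\|[\Phi',a']\| .
\end{equation}
Let $v$ tend to a null vector $k$ and apply this to both $a'$ and $-a'$. We obtain $\nabla_ka=0$. Null vectors span $T_pM$, so $\nabla a(p)=0$. Therefore the covariant derivative of $\Theta^{-1}$ vanishes almost everywhere. A locally Lipschitz section with this property is smooth and parallel.

(c) Now~\eqref{compare} holds at every point with $\nabla a(p)=0$, which gives (c).

Suppose finally that the algebras are full matrix algebras. Then $\Theta_p$ is an isomorphism or an anti-isomorphism, and (c) says that $\Theta(\Phi)$ and $\Phi'$ define the same commutator seminorm. Testing on $\Theta(\Phi)$ shows that they commute. In a common eigenbasis, testing on the elementary matrices $E_{jk}+E_{kj}$ shows that their eigenvalues satisfy $|\lambda_j-\lambda_k|=|\lambda'_j-\lambda'_k|$. An isometry between subsets of the real line has the form $x\mapsto\pm x+x_0$. Hence $\Phi'=\pm\Theta(\Phi)$ up to a scalar.

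Conversely, this relation and (b) give, at each point,
\[
\delta'(\Theta a)=\sum_\mu\alpha^\mu\otimes\Theta(\nabla_{e_\mu}a)\pm\beta\otimes\Theta(i[\Phi,a]).
\]
For either sign, the Clifford algebra generated by $\alpha^1,\dots,\alpha^{n-1},\beta$ has both a $*$-automorphism and a $*$-anti-automorphism that fix the $\alpha^j$ and send $\beta$ to $\pm\beta$. Let $\kappa$ be the one of the same type as $\Theta_p$. Then $\delta'(\Theta a)=(\kappa\otimes\Theta_p)\delta(a)$, and $\kappa\otimes\Theta_p$ preserves positivity in both directions. By Theorem~\ref{currents}, the two orders correspond.
\end{proof}

\subsection{The standard model}

The finite algebra $\CC\oplus\mathbb H\oplus M_3(\CC)$ of the standard model~\cite{CCM,vS} is real. We work with the complex algebra that it generates on $\Hi_F$, namely $\CC\oplus\CC\oplus M_2(\CC)\oplus M_3(\CC)$. An element $a=(z_1,z_2,q,m)$ acts on right-handed particles of up and down type by $z_1$ and $z_2$, on left-handed doublets by $q$, on antileptons by $z_1$ and on antiquarks by $m$.

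A background consists of a metric $g$, gauge fields for $U(1)$, $SU(2)$ and $SU(3)$, and a Higgs doublet $H$ with conjugate doublet $\widetilde H$. The Yukawa matrices $Y_\uparrow$ and $Y_\downarrow$ are fixed and non-zero. The antiparticle block of $\Phi$ and the Majorana mass commute with the algebra. So for Hermitian $a$, the commutator $[\Phi,a]$ is determined by its block from right-handed to left-handed particles, which is
\begin{equation}\label{yukawa}
\big((z_1-q)\widetilde H\otimes Y_\uparrow,\ \ (z_2-q)H\otimes Y_\downarrow\big).
\end{equation}

\begin{corollary}
Two standard model backgrounds on the same four-manifold and the same bundles define the same causal order if and only if the following conditions hold:
\begin{itemize}\itemsep=0pt
\item $g'=\Omega^2g$, with the same time orientation;
\item their $SU(2)$ gauge fields coincide, and so do their $SU(3)$ gauge fields;
\item at each point, $H'=\Omega^{-1}zH$ for some $z\in\CC$ with $|z|=1$.
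\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{rigid} to the identity map. The connection on $\A$ is given by the adjoint action of the $SU(2)$ and $SU(3)$ gauge fields, and it determines them. For $a=(1,0,0,0)$, formula~\eqref{yukawa} gives $\|[\Phi,a]\|=|H|\,\|Y_\uparrow\|$. Hence $|H|=\Omega|H'|$. Where $H\ne0$, the Hermitian element $(0,1,q,0)$ commutes with $\Phi$ exactly when $q$ is the orthogonal projection onto $\CC H$. Hence $\CC H'=\CC H$.

Conversely, the phase $z$ can be removed from~\eqref{yukawa} by a unitary $u$ that acts by phases on the right-handed particles and commutes with $\A$. Then $\Omega\,\delta'(a)=u\,\delta(a)u^*$ at each point, and the orders agree.
\end{proof}

In particular the causal order determines $|H|^2g$. It does not see the hypercharge field, in agreement with the result of~\cite{EFM} on electromagnetism.

\section{Conclusions}

We have described the causal order of almost commutative geometries without restriction on the finite algebra, the curvature or the gauge and Higgs fields. Its main properties are the following:
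\begin{enumerate}\itemsep=0pt
\item Two states are causally related exactly when a conserved positive current joins them.
\item Between Cauchy surfaces, the order is approximate reachability for the Dirac equation with potentials commuting with the algebra. When the order fails, formula~\eqref{formula} gives the best transition probability that remains possible.
\item With a gauge field, causally related pure states need not be joined by any path of localised states.
\item In dimension greater than two, the order determines the conformal metric, the connection on the algebra bundle and the internal spectral metric.
\end{enumerate}

Some questions remain. The potentials in Theorem~\ref{main} are arbitrary in the commutant, and we have not studied which smaller classes would suffice. Theorem~\ref{rigid} assumes that mixtures are respected, and for a general finite algebra it recovers $\Phi$ through its commutator seminorm only. It would be interesting to know when the order alone determines the convex structure. Finally, formula~\eqref{formula} suggests a similar description for geometries such as the Moyal plane~\cite{FW}, where time is not central and our use of Cauchy surfaces would have to be replaced.

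\appendix
\section*{Appendix}

In this Appendix we prove Proposition~\ref{smooth}. Let $R$ be a causal current from $\omega$ to $\eta$. By Lemma~\ref{speed}, the supports of $R$, $\omega$ and $\eta$ lie in a compact set $K\subset M_T$. We average $R$ over diffeomorphisms close to the identity. These would in general destroy positivity, so we combine them with a stretching of time which dominates all the errors.

Let $K'$ be a compact neighbourhood of $K$ in $M$. Choose compactly supported vector fields $X_1,\dots,X_l$ that span $TM$ over $K'$. For $z$ in the unit ball of $\R^l$ put
\[
Y_z=\zeta(t)\,\partial_t+\sum_iz_iX_i,\qquad\zeta(t)=\sinh\big(\kappa(t-T/2)\big),
\]
where the constant $\kappa>0$ will be fixed below. Let $\Gamma=\Gamma_{\eps,z}$ be the flow of $Y_z$ at time $\eps$, which is defined on $K'$ for small $\eps$. We pull back sections by parallel transport along the flow lines, using $\nabla$ on $E$ and any unitary connection on $S$, and we denote this operation by $\Gamma^*$. Estimates are uniform on $K'$ and in $z$. Constants in $O(\cdot)$ do not depend on $\kappa$, while those in $O_\kappa(\cdot)$ may.

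\paragraph{Positivity.}
In a local orthonormal frame with $e_0=\partial_t$ we have $[e_\mu,Y_z]=\zeta'\,dt(e_\mu)\,e_0+O(1+|\zeta|)$. Therefore
\begin{align*}
d\Gamma(e_\mu)&=e_\mu+\eps\zeta'\,dt(e_\mu)\,e_0+\eps\,O(1+|\zeta|)+O_\kappa(\eps^2),\\
\Gamma^*\alpha^\mu&=\alpha^\mu+\eps\,O(1+|\zeta|)+O_\kappa(\eps^2).
\end{align*}
The sections $\Gamma^*\beta-\beta$ and $\Gamma^*\Phi-\Phi$ are $O_\kappa(\eps)$. Also, $\nabla_{e_\mu}\Gamma^*a$ equals the pull-back of $\nabla_{d\Gamma(e_\mu)}a$ plus a curvature term. This term is pointwise linear in $\Gamma^*a$, with coefficients $O_\kappa(\eps)$.

For $q\in\End W$ put $q_\mu=\tau\big((\Gamma^*\alpha^\mu)q\big)$. If $q=\Gamma^*\delta(a)$, then $q_\mu=\Gamma^*(\nabla_{e_\mu}a)$. Inserting the expansions in~\eqref{delta} gives
\begin{equation}\label{intertwine}
\delta(\Gamma^*a)=\Lambda\big(\Gamma^*\delta(a)\big)+\mathcal E(\Gamma^*a),\qquad
\Lambda(q)=q+\eps\zeta'\,1\otimes q_0+\sum_{\mu=0}^{n-1}m^\mu\otimes q_\mu .
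\end{equation}
Here $\mathcal E$ is a pointwise linear map of norm $O_\kappa(\eps)$. The $m^\mu\in\End S$ are Hermitian, with
\[
\|m^\mu\|\le C_0\,\eps\,(1+|\zeta|)+O_\kappa(\eps^2)
\]
and $C_0$ independent of $\kappa$. All coefficients are smooth in the base point and in $z$.

If $q\ge0$, then $\pm q_\mu\le q_0$, and so $m^\mu\otimes q_\mu\ge-\|m^\mu\|\,1\otimes q_0$. On the other hand, $\zeta'\ge\frac\kappa2(1+|\zeta|)$. We fix $\kappa>2nC_0$, so large that also
\begin{equation}\label{out}
\zeta(T)=-\zeta(0)>\sum_i\sup|dt(X_i)| .
\end{equation}
For small $\eps$ the map $\Lambda$ then preserves positivity. Patching with a finite partition of unity, we obtain maps $\Lambda$ and $\mathcal E$ on $K'$ which satisfy the first identity in~\eqref{intertwine}. The map $\Lambda$ is positive, and both $\Lambda-\mathrm{id}$ and $\mathcal E$ are of order $\eps$. From now on constants may depend on $\kappa$.

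\paragraph{Smoothness and the bound (c).}
Let $\vartheta$ be a smooth probability density with compact support in the open unit ball of $\R^l$. Define a positive $\End W$-valued measure $R^\eps$ on $M$ by
\[
\int\tr(q\,dR^\eps)=\int\vartheta(z)\int\tr\big(\Lambda(\Gamma_{\eps,z}^*q)\,dR\big)\,dz .
\]
In a chart, $(\Gamma_{\eps,z}(x)-x)/\eps$ converges in $C^\infty$ to $Y_z(x)$, which is an affine surjection in $z$. So for small $\eps$ the map $z\mapsto\Gamma_{\eps,z}(x)$ is a submersion. The image of $\vartheta(z)\,dz$, weighted by the smooth bounded coefficients of $\Lambda\Gamma^*$, has a density that is smooth in both $x$ and the target point. This density is bounded by $C\eps^{-n}$ and supported within distance $C\eps$ of $x$. Hence $R^\eps$ has a smooth positive semi-definite density, supported in a fixed compact set, and
\[
\tr R^\eps(y)\le C\eps^{-n}\,|R|\big(B(y,C\eps)\big).
\]
Together with Lemma~\ref{speed}(b), this proves (c) after enlarging $C$.

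\paragraph{The divergence and the boundary values.}
By~\eqref{out}, $\Gamma$ moves $K\cap\Sigma_0$ into $\{t<0\}$ and $K\cap\Sigma_T$ into $\{t>T\}$. Let $a$ be smooth with compact support in the interior of $M_T$. Then $\Gamma^*a$ vanishes on the supports of $\omega$ and $\eta$. We cut it off outside a neighbourhood of $K$ and apply~\eqref{cont}, which gives $\int\tr(\delta(\Gamma^*a)\,dR)=0$. By~\eqref{intertwine},
\[
\Big|\int\tr\big(\delta(a)R^\eps\big)\Big|\le C\eps\,\|a\|_\infty .
\]
Hence $\|\Div R^\eps\|_{L^1(M_T)}\le C\eps$, which proves (a).

Finally, $R^\eps\to R$ weakly on $M$. By Lemma~\ref{speed}(a), $R$ gives no mass to $\Sigma_0\cup\Sigma_T$, so the restrictions to $M_T$ also converge to $R$. For $a\in C_c^\infty(M,\A)$ vanishing near $\Sigma_T$, formulas~\eqref{stokes} and~\eqref{cont} and part (a) give
\[
R^\eps_0(a)\longrightarrow-\int\tr\big(\delta(a)\,dR\big)=\omega(a).
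\]
The masses of the $R_0^\eps$ are bounded by (c), and their supports lie in a fixed compact set. So $R_0^\eps\to\omega$ weakly. The argument at $\Sigma_T$ is the same, and (b) follows.\qed

\end{document}
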